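\documentclass[10pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\one{\mathbf{1}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\tr}{tr}

\title{On the number of pentagons in linear triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We disprove the conjecture of Mubayi and Solymosi that the least number of pentagons in a linear triple system with $n$ vertices and $m$ edges has order $m^6/n^7$. We show that, for an absolute $\kappa>0$, every such system has at least
\[
2^{\kappa\log^*\omega}\,\frac{m^6}{n^7}
\]
pentagons, provided that $\omega=\min\{m^2/n^3,\,n^2/m\}$ is large.

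Consequently, the bound $\eps^6n^5$ in the asymmetric removal lemma for triangles and five-cycles is not sharp. We also show that a graph with $O(n^2)$ five-cycles becomes triangle-free after $o(n^{3/2})$ suitable edges are deleted.
\end{abstract}

\section{Introduction}\label{sec:intro}
In what follows $H$ is a \emph{linear triple system} with $n$ vertices and $m$ edges. That is, the edges are three-element sets of vertices, any two of which share at most one vertex. A \emph{pentagon} in $H$ is a set of five edges
\[
\{v_1,w_1,v_2\},\ \{v_2,w_2,v_3\},\ \{v_3,w_3,v_4\},\ \{v_4,w_4,v_5\},\ \{v_5,w_5,v_1\}
\]
on ten distinct vertices. The term \emph{five-cycle} is reserved for graphs.

The largest pentagon-free linear triple systems have $\Theta(n^{3/2})$ edges, see \cite{CGJ, EGM, MS}. Mubayi and Solymosi \cite[Theorem 1.1]{MS} proved that once $m>100n^{3/2}$ there are at least $m^6/n^7$ pentagons. They conjectured that this is the right order of magnitude \cite[Section 2.1]{MS}.

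\begin{conjecture}\label{conj:ms}
Whenever $m/n^{3/2}$ and $n^2/m$ are both sufficiently large, some linear triple system with $n$ vertices and $m$ edges has only $O(m^6/n^7)$ pentagons.
\end{conjecture}

The problem originates with Jiang and Yepremyan \cite{JY}, who asked whether one always has $\gg m^5/n^5$ pentagons, as in a random system. Methuku answered this in the negative, as reported in \cite{MS}. On the side of lower bounds, Gishboliner, Shapira and Wigderson \cite{GSW} showed that a large graph with $\eps n^2$ edge-disjoint triangles has $\gg\eps^{10}n^5$ five-cycles. The exponent was reduced from $10$ to $6$ by Gir\~ao, Hurley, Illingworth and Michel \cite{GHIM} and, independently, in \cite{MS}. We know of no further improvement.

Our main result is that Conjecture~\ref{conj:ms} is false. It fails along every sequence of pairs $(n,m)$ with $m/n^{3/2}\to\infty$ and $m/n^2\to0$. Below, $\log^*$ is the iterated logarithm and $\kappa>0$ is a sufficiently small absolute constant.

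\begin{theorem}\label{t:pent}
Let $H$ be a linear triple system with $n$ vertices and $m$ edges, and suppose that $\omega:=\min\{m^2/n^3,\,n^2/m\}$ is sufficiently large. Then the number of pentagons in $H$ is at least
\begin{equation}\label{e:main}
2^{\kappa\log^*\omega}\,\frac{m^6}{n^7}\,.
\end{equation}
\end{theorem}

The evidence offered for Conjecture~\ref{conj:ms} was a conditional construction \cite[Proposition 1.2]{MS}. It starts from hypothetical linear systems with $\Theta(n^{3/2})$ edges, maximum degree $O(n^{1/2})$, $O(n^{3/2})$ cycles of length three and $O(n^2)$ cycles of lengths four and five. By Theorem~\ref{t:pent}, such systems do not exist.

A first consequence is an improved asymmetric removal lemma. An $n$-vertex graph is \emph{$\eps$-far from triangle-free} if at least $\eps n^2$ edges must be deleted to destroy all its triangles.

\begin{theorem}\label{t:asym}
Let $\eps>0$ be sufficiently small and $n\geq\eps^{-3}$. Then the number of five-cycles in an $n$-vertex graph which is $\eps$-far from triangle-free is at least
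\[
2^{\kappa\log^*(1/\eps)}\,\eps^6n^5\,.
\]
\end{theorem}

The method also applies to sparser graphs. Conlon, Fox, Sudakov and Zhao \cite{CFSZ} proved that a graph with $o(n^2)$ five-cycles can be made triangle-free by deleting $o(n^{3/2})$ edges. We reach the same conclusion with a superquadratic number of five-cycles.

\begin{theorem}\label{t:sparse}
For sufficiently large $n$, every $n$-vertex graph with at most $2^{\kappa\log^*n}\,n^2$ five-cycles can be made triangle-free by deleting at most $2^{-\kappa\log^*n}\,n^{3/2}$ edges.
\end{theorem}

The gains in these theorems are unbounded, but grow very slowly. Whether the exponent $6$ itself can be lowered is left open.

\subsubsection*{Organisation of paper}
Sections~\ref{sec:outline1} and \ref{sec:outline2} describe the argument informally and identify the earlier ideas it draws on. Section~\ref{sec:prelim} sets up a random walk on $H$ and proves three lemmata about it. Section~\ref{sec:prop} is devoted to the main step, Proposition~\ref{p:main}. Theorem~\ref{t:pent} is deduced in Section~\ref{sec:proof1}, and Theorems~\ref{t:asym} and \ref{t:sparse} in Section~\ref{sec:proof23}.

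\subsubsection*{Notation}
Constants implied by $O(\cdot)$, $\Theta(\cdot)$, $\ll$ and $\gg$ are absolute, and $\log$ is the natural logarithm. We put $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$. Then $\log^*x$ is the least $k$ with $\tow(k)\geq x$. The indicator of a set or an event $X$ is $\one_X$, and $|\cP|$ is the number of parts of a partition $\cP$.

\subsection{Outline of the proof of Theorem~\ref{t:pent}}\label{sec:outline1}
Call two vertices neighbours if they lie in a common edge, and let $r(u,w)$ be the number of common neighbours of $u$ and $w$. Assume for this sketch that all degrees are about $d=m/n$, so that the average of $r$ is about $d^2/n$. Ignoring degeneracies and constants, the number of pentagons is
\begin{equation}\label{e:sketch}
\sum_{\{a,b,c\}\in H}\ \sum_{w} r(a,w)\,r(b,w)\,.
\end{equation}
Say that a pair is \emph{popular} if $r\gg d^2/n$ for it. The difficulty with \eqref{e:sketch} is that the vertices forming a popular pair with $a$ may have little overlap with those forming a popular pair with $b$.

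Some overlap is always present, because a neighbour $y$ of $c$ is two steps away from both $a$ and $b$, and most paths of length two join popular pairs. These $md$ choices of an edge and a vertex contribute about $md\cdot(d^2/n)^2=m^6/n^7$ to \eqref{e:sketch}. In essence this is the count of \cite{MS}, see also \cite{GSW, GHIM}.

Suppose that this count is sharp up to a factor $L$. Then $r(a,y)$ cannot often be much larger than $Ld^2/n$, which means that two steps of the random walk on $H$ spread out over a positive proportion of the vertices. This is Lemma~\ref{l:tail}. Proposition~\ref{p:main} shows that, for such a walk, the above overlap is on average a positive proportion $\delta(L)$ of \emph{all} the vertices. Then \eqref{e:sketch} is at least of order $\delta(L)m^5/n^5$, which exceeds $Lm^6/n^7$ when $n^2/m$ is large in terms of $L$.

\subsection{Outline of the proof of Proposition~\ref{p:main}}\label{sec:outline2}
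Let $S_a$ be the set of vertices forming a popular pair with $a$. Imagine that $S_a$ and $S_b$ were measurable subsets of an interval. Given $a$ alone, the vertex $y$ is well spread, so it would usually be a density point of $S_a$. Likewise it would usually be a density point of $S_b$. Two sets with a common density point meet in positive measure, however thin the distribution of $y$ is once both $a$ and $b$ are given. Density points were used in this way by Elek and Szegedy \cite{ES} to prove dense removal lemmata.

In the finite argument, density is measured on the parts of a partition of the vertices. Lemma~\ref{l:spec} provides partitions over which one can average without much changing the sum \eqref{e:sketch}. Its proof uses the spectral approach to regularity, see e.g. \cite{Sz}. We then refine repeatedly until the entropy stabilises, as in Fox's proof of the graph removal lemma \cite{Fox}.

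The closest precedent is \cite{CFSZ}, where five-cycles in a sparse graph with few four-cycles are counted by passing to a dense model of the graph. We make no assumption on four-cycles and do not construct a dense model. Only the two-step kernel is regularised, and only in one of its variables.

\section{Preliminaries}\label{sec:prelim}
Let $H$ have $m\geq1$ edges and put $d:=m/n$. By linearity, $d\leq n$. Repeatedly delete a vertex of degree less than $d$, together with its edges, for as long as there is one. Fewer than $nd=m$ edges are lost. We are left with a nonempty system $H'$ on a vertex set $V$, with $m'\leq m$ edges and all degrees at least $d$.

From now on degrees, neighbours and the function $r$ refer to $H'$. We write $u\sim v$ if $u$ and $v$ are distinct and lie in a common edge, and denote this edge by $e(u,v)$. A vertex $v$ has exactly $2\deg v$ neighbours. Define
\[
\pi(v):=\frac{\deg v}{3m'}\,,\qquad
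P(u,v):=\frac{\one_{u\sim v}}{2\deg u}\,,\qquad
K(u,w):=\frac{P^2(u,w)}{\pi(w)}=\sum_{x\colon u\sim x\sim w}\frac{3m'}{4\deg u\,\deg x\,\deg w}\,.
\]
Thus $\pi$ is a probability measure, the stochastic matrix $P$ is self-adjoint on $L^2(\pi)$, and the \emph{two-step kernel} $K$ is symmetric. Inner products and norms are those of $L^2(\pi)$. For a function $F$ on $V\times V$, we write $\int F$ for its mean with respect to $\pi\otimes\pi$. In particular, $\int K=1$.

Summing the degrees of the neighbours of $v$ gives $3m'\geq 2d\deg v$. Using also $m'\leq nd$, we get
\begin{equation}\label{e:basic}
\pi(v)\leq\frac1{2d}\,,\qquad
\frac{P(u,v)}{\pi(v)}\leq\frac{3n}{2d}\,,\qquad
K(u,w)\leq\frac{3m'\,r(u,w)}{4d^2\deg w}\leq\frac{3n\,r(u,w)}{4d^2}\,.
\end{equation}

Let $(a,b,c)$ be a uniformly random edge of $H'$, listed in a uniformly random order. Given this, let $y$ be a uniformly random neighbour of $c$. Let $z$ be independent of all these, with distribution $\pi$. Each of $a,b,c,y$ has distribution $\pi$, and each of the pairs $(a,b)$, $(a,c)$, $(b,c)$ equals $(u,v)$ with probability $\pi(u)P(u,v)$. Hence, for any $F$,
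\begin{equation}\label{e:law}
\E\,F(a,y)=\E\,F(b,y)=\int FK\,.
\end{equation}

The first lemma converts the sum \eqref{e:sketch} into a count of genuine pentagons. Set
\[
\theta:=\frac{50n}{d^2}\,,\qquad K_*:=K\one_{K\geq\theta}\,,\qquad
\Sigma:=\E\left[K_*(a,z)K_*(b,z)\one_{z\notin\{a,b,c\}}\right].
\]

\begin{lemma}\label{l:count}
There are at least $\frac32d^5\,\Sigma$ pentagons in $H$.
\end{lemma}

\begin{proof}
Call an ordered triple $(u,v,w)$ \emph{good} if $u\sim v$, $w\notin e(u,v)$ and $K(u,w),K(v,w)\geq\theta$. Only good triples contribute to $\Sigma$. By \eqref{e:basic}, each contributes
\[
\frac1{6m'}\cdot\frac{\deg w}{3m'}\cdot K(u,w)K(v,w)\leq\frac{r(u,w)\,r(v,w)}{32d^4\deg w}\,.
\]
Therefore
\begin{equation}\label{e:good}
\sum_{(u,v,w)\text{ good}}r(u,w)\,r(v,w)\geq32d^5\,\Sigma\,.
\end{equation}

Fix a good triple and write $e(u,v)=\{u,v,p\}$. By \eqref{e:basic}, both $r(u,w)$ and $r(v,w)$ exceed $66$. For a common neighbour $x$ of $u$ and $w$, let
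\[
S(x):=\big(e(u,x)\cup e(x,w)\big)\setminus\{u,w\}\,.
\]
This set has three elements unless $\{u,x,w\}$ is an edge, which happens for at most one $x$. Moreover, a vertex $q\notin\{u,w\}$ belongs to at most four of the sets $S(x)$. Indeed, if $q\in e(u,x)$, then $x$ is one of the two elements of $e(u,q)\setminus\{u\}$, and similarly if $q\in e(x,w)$. Thus for all but at most $9$ choices of $x$, the set $S(x)$ has three elements and avoids $v$ and $p$.

Given such an $x$, argue in the same way for the common neighbours $x'$ of $v$ and $w$. For all but at most $21$ of them, the corresponding set has three elements and avoids the five vertices of $\{u,p\}\cup S(x)$. Then
\[
e(u,v),\ e(v,x'),\ e(x',w),\ e(w,x),\ e(x,u)
\]
is a pentagon. The number of admissible pairs $(x,x')$ is at least
\[
(r(u,w)-9)(r(v,w)-21)\geq\tfrac12\,r(u,w)\,r(v,w)\,.
\]
A pentagon arises from at most ten tuples $(u,v,x',w,x)$, so the claim follows from \eqref{e:good}.
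\end{proof}

Next we show that in a system with few pentagons, large values of $K$ carry little mass.

\begin{lemma}\label{l:tail}
Let $L\geq1$ and suppose that $H$ has at most $Lm^6/n^7$ pentagons. Then, for all $\gamma$ with $\theta\leq\gamma\leq1$,
\begin{equation}\label{e:tail}
\PP\left(K(a,y)>L\gamma^{-2}\right)\leq3\gamma\,.
\end{equation}
\end{lemma}

\begin{proof}
As $m^6/n^7=d^6/n$, Lemma~\ref{l:count} gives $\Sigma\leq 2Ld/(3n)$. By the second bound in \eqref{e:basic}, the conditional distribution of $y$ given $(a,b,c)$ is pointwise at most $\frac{3n}{2d}\pi$. Since $y\neq c$, the variable
\[
X:=K_*(a,y)K_*(b,y)\one_{y\notin\{a,b\}}
\]
therefore satisfies $\E X\leq\frac{3n}{2d}\Sigma\leq L$.

The event $y\in\{a,b\}$ has probability at most $1/d\leq\theta\leq\gamma$. By \eqref{e:law}, the event $K(b,y)<\gamma$ has probability $\int K\one_{K<\gamma}\leq\gamma$. If neither occurs and $K(a,y)>L\gamma^{-2}$, then $X>L/\gamma$. By Markov's inequality, this has probability at most $\gamma$.
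\end{proof}

For a real function $g$ on $V\times V$, write $g_w:=g(\cdot,w)$ and define
\[
\Lambda(g):=\E\,g(a,z)g(b,z)=\sum_{w\in V}\pi(w)\langle g_w,Pg_w\rangle\,.
\]
For a partition $\cP$ of $V$, let $\cP(w)$ be the part containing $w$. Let $g^{\cP}$ be obtained from $g$ by averaging over parts in the second variable only:
\[
g^{\cP}(u,w):=\frac1{\pi(\cP(w))}\sum_{w'\in\cP(w)}\pi(w')g(u,w')\,.
\]
Our last lemma finds a partition of bounded size for which this averaging has little effect on $\Lambda$.

\begin{lemma}\label{l:spec}
Let $0<\gamma\leq1\leq s$, and suppose that $\PP(K(a,y)>s)\leq3\gamma$. Put $R:=s\gamma^{-2}$. Let $t>0$ and $g\colon V\times V\to[0,t]$. Then every partition $\cQ$ of $V$ has a refinement $\cP$ with
\[
|\cP|\leq(3R)^R|\cQ|\qquad\text{and}\qquad\left|\Lambda(g)-\Lambda(g^{\cP})\right|\leq3t^2\gamma^{1/2}\,.
\]
\end{lemma}

\begin{proof}
Let $T$ be the self-adjoint operator
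\[
(Tf)(u):=\sum_{w\colon K(u,w)\leq s}\pi(w)K(u,w)f(w)\,,
\]
with orthonormal eigenfunctions $\phi_i$ and eigenvalues $\lambda_i$. Its matrix is nonnegative with row sums at most $1$, so $|\lambda_i|\leq1$. Also
\[
\sum_i\lambda_i^2=\int K^2\one_{K\leq s}\leq s\,.
\]
Hence the set $I:=\{i\colon\lambda_i>\gamma\}$ has at most $R$ elements.

Every coefficient $\langle g_w,\phi_i\rangle$ lies in $[-t,t]$. Divide this range into $\lceil2(R/\gamma)^{1/2}\rceil\leq3R$ intervals of length at most $t(\gamma/R)^{1/2}$. Put two vertices in the same part of $\cP$ if they are in the same part of $\cQ$ and, for each $i\in I$, their coefficients fall in the same interval. The bound on $|\cP|$ follows.

Let $h:=g-g^{\cP}$. Then $|h|\leq t$, and $|\langle h_w,\phi_i\rangle|\leq t(\gamma/R)^{1/2}$ for all $w\in V$ and $i\in I$. Consequently
\[
\langle h_w,Th_w\rangle\leq\sum_{i\in I}\langle h_w,\phi_i\rangle^2+\gamma\|h_w\|^2\leq2\gamma t^2\,.
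\]
The operator $P^2-T$ has the kernel $K\one_{K>s}$, whose mean is at most $3\gamma$ by \eqref{e:law}. Thus
\[
\|Ph_w\|^2=\langle h_w,P^2h_w\rangle\leq5\gamma t^2\,,
\]
and so $|\langle h_w,Ph_w\rangle|\leq3t^2\gamma^{1/2}$ by the Cauchy-Schwarz inequality.

As $w$ runs over a part of $\cP$, the function $g^{\cP}_w$ stays the same, while $h_w$ has $\pi$-average zero. So the cross terms vanish when $\Lambda(g^{\cP}+h)$ is expanded, and
\[
\Lambda(g)-\Lambda(g^{\cP})=\sum_w\pi(w)\langle h_w,Ph_w\rangle\,.
\]
This gives the second claim.
\end{proof}

\section{Proposition~\ref{p:main}}\label{sec:prop}
We now carry out the density point argument of Section~\ref{sec:outline2}, in the notation of Section~\ref{sec:prelim}. We use Pinsker's inequality: probability distributions $p,q$ on a finite set satisfy $\sum p\log(p/q)\geq\frac12\left(\sum|p-q|\right)^2$.

\begin{proposition}\label{p:main}
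Let $C$ be a sufficiently large absolute constant, let $L\geq C$, and put
\[
W:=\tow(\lceil C\log L\rceil)\,,\qquad t:=72^2L\,,\qquad g:=K\one_{1/24\leq K\leq t}\,.
\]
If \eqref{e:tail} holds for all $\gamma$ with $1/W\leq\gamma\leq1$, then
\[
\Lambda(g)\geq\frac1W\,.
\]
\end{proposition}

\begin{proof}
By \eqref{e:law} and \eqref{e:tail} with $\gamma=1/72$, the truncation loses little mass:
\begin{equation}\label{e:mass}
\int(K-g)\leq\frac1{24}+\frac3{72}=\frac1{12}\,.
\end{equation}

We first build a sequence of partitions. Let
\[
J:=\lceil288(1+\log t)\rceil\,,\qquad N_0:=L\,,\qquad N_{j+1}:=2^{2^{N_j}}\,.
\]
We have $N_{J+1}\leq\tow(\log^*L+2J+2)$ and $J\ll\log L$. As $C$ is large, it follows that $N_{J+1}\leq W$.

Let $\cP_0:=\{V\}$. Suppose that $j<J$ and that $\cP_j$ has been chosen with $|\cP_j|\leq N_j$. Apply Lemma~\ref{l:spec} to $g$ and $\cP_j$, with $\gamma=N_j^{-8}\geq1/W$ and $s=L\gamma^{-2}$. Here $R\leq N_j^{33}$. Since $N_j\geq L$ is large, the resulting refinement $\cP_{j+1}$ satisfies
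\[
|\cP_{j+1}|\leq N_j\big(3N_j^{33}\big)^{N_j^{33}}\leq N_{j+1}\,.
\]
Writing $G_j:=g^{\cP_j}$, we also have
\begin{equation}\label{e:approx}
|\Lambda(g)-\Lambda(G_{j+1})|\leq\frac{3t^2}{N_j^4}\leq\frac1{5000N_j}\,.
\end{equation}

Next we locate a step at which refinement changes little. Let $\Phi_j:=\int G_j\log G_j$, with $0\log0=0$. The functions $G_j$ take values in $[0,t]$ and have the same mean $\int g\in(0,1]$. Hence $-1\leq\Phi_j\leq\log t$. Since $G_j=(G_{j+1})^{\cP_j}$, the function $G_{j+1}$ vanishes wherever $G_j$ does, and
\[
\Phi_{j+1}-\Phi_j=\int G_{j+1}\log\frac{G_{j+1}}{G_j}\geq\frac12\left(\int|G_{j+1}-G_j|\right)^2.
\]
The last step is Pinsker's inequality, applied after dividing both functions by $\int g$. These $J$ increments sum to at most $1+\log t$. So we may fix $j<J$ with
\begin{equation}\label{e:stable}
\int|G_{j+1}-G_j|\leq\frac1{12}\,.
\end{equation}

Let $B$ be the set of pairs where the finer average is small, and let $\beta$ be its density on the parts of the coarser partition:
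\[
B:=\left\{(u,w)\colon G_{j+1}(u,w)<\tfrac1{12}\right\},\qquad\beta:=(\one_B)^{\cP_j}\,.
\]
Then $0\leq\beta\leq1$. Averaging over parts is self-adjoint, so $\int\beta g=\int\one_BG_j$. Using \eqref{e:law}, \eqref{e:mass} and \eqref{e:stable} in turn, we get
\begin{equation}\label{e:beta}
\E\,\beta(a,y)=\E\,\beta(b,y)=\int\beta K\leq\frac1{12}+\int\one_BG_j\leq\frac2{12}+\int\one_BG_{j+1}\leq\frac14\,.
\end{equation}

We now use the fact that the same vertex $y$ appears in both expectations. Consider
\[
U(a,b):=\{w\in V\colon(a,w)\notin B,\ (b,w)\notin B\}\,,\qquad
Y:=\max\{0,\,1-\beta(a,y)-\beta(b,y)\}\,.
\]
A union bound within the part $\cP_j(y)$ shows that, for every outcome of $(a,b,c,y)$,
\[
\pi(U(a,b))\geq Y\,\pi(\cP_j(y))\,.
\]
We have $0\leq Y\leq1$, and $\E Y\geq\frac12$ by \eqref{e:beta}. Since $y$ has distribution $\pi$ and $|\cP_j|\leq N_j$, the event $\pi(\cP_j(y))<1/(4N_j)$ has probability at most $\frac14$. It follows that
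\[
\E\,\pi(U(a,b))\geq\frac1{4N_j}\left(\frac12-\frac14\right)=\frac1{16N_j}\,.
\]
On $U(a,b)$ both $G_{j+1}(a,\cdot)$ and $G_{j+1}(b,\cdot)$ are at least $\frac1{12}$. Thus $\Lambda(G_{j+1})\geq1/(2304N_j)$, and \eqref{e:approx} yields
\[
\Lambda(g)\geq\frac1{5000N_j}\geq\frac1W\,.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:pent}}\label{sec:proof1}
Put $L:=2^{\kappa\log^*\omega}$, and let $W,t,g$ be as in Proposition~\ref{p:main}. Since $\kappa$ is small in terms of $C$ and $\omega$ is large, we have $L\geq C$ and $\lceil C\log L\rceil\leq\log^*\omega-3$. Hence $W^3\leq\omega$. Also $3t^2\leq W$, as $L$ is large.

In terms of $d=m/n$, the definition of $\omega$ gives
\begin{equation}\label{e:range}
d\geq\frac{d^2}n\geq W^3\,,\qquad\frac nd\geq W^3\,.
\end{equation}
In particular, $\theta=50n/d^2\leq1/W$.

Suppose, for a contradiction, that $H$ has at most $Lm^6/n^7$ pentagons. By Lemma~\ref{l:tail}, the bound \eqref{e:tail} holds for $1/W\leq\gamma\leq1$. So $\Lambda(g)\geq1/W$ by Proposition~\ref{p:main}.

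We have $g\leq t$, and $g\leq K_*$ because $\theta\leq1/24$. By \eqref{e:basic}, the event $z\in\{a,b,c\}$ has probability at most $3/(2d)$. Therefore, using \eqref{e:range},
\[
\Sigma\geq\Lambda(g)-\frac{3t^2}{2d}\geq\frac1{2W}\,.
\]
Now Lemma~\ref{l:count} and \eqref{e:range} show that the number of pentagons is at least
\[
\frac{3d^5}{4W}=\frac3{4W}\cdot\frac nd\cdot\frac{m^6}{n^7}\geq\frac{3W^2}4\cdot\frac{m^6}{n^7}>L\,\frac{m^6}{n^7}\,.
\]
This contradiction proves \eqref{e:main}.
\hfill$\Box$

\medskip
The slow growth in \eqref{e:main} comes from a single place. The overlap $U(a,b)$ is found inside one part of $\cP_j$, so the error in \eqref{e:approx} has to be small compared with $1/|\cP_j|$, and Lemma~\ref{l:spec} then needs exponentially many parts. Lowering the exponent $6$ would seem to require a different argument. We also note that Theorem~\ref{t:pent} gives no unbounded gain when $m/n^{3/2}$ stays bounded, since $\theta$ is then bounded away from zero.

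\section{Proof of Theorems~\ref{t:asym} and \ref{t:sparse}}\label{sec:proof23}
Deleting the edges of a maximal family of edge-disjoint triangles leaves a triangle-free graph. The vertex sets of the triangles in such a family form a linear triple system. Both proofs start from this observation.

\begin{proof}[Proof of Theorem~\ref{t:asym}]
The graph contains $m:=\lceil\eps n^2/3\rceil\leq\eps n^2$ edge-disjoint triangles. For the corresponding system,
\[
\omega\geq\min\left\{\frac{\eps^2n}9,\,\frac1\eps\right\}\geq\frac1{9\eps}\,.
\]
The vertices $v_1,\ldots,v_5$ of a pentagon form a five-cycle in the graph, and by linearity this five-cycle determines the pentagon. So Theorem~\ref{t:pent} provides at least $3^{-6}\,2^{\kappa\log^*(1/(9\eps))}\eps^6n^5$ five-cycles. For small $\eps$ this gives the claim, after halving $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sparse}]
Put $D:=2^{\kappa\log^*n}$. Suppose that the graph has at most $Dn^2$ five-cycles, but cannot be made triangle-free by deleting $n^{3/2}/D$ edges. Then it contains $m\geq n^{3/2}/(3D)$ edge-disjoint triangles. Let $H$ be the corresponding system and adopt the notation of Section~\ref{sec:prelim}, so that $d\geq n^{1/2}/(3D)$. All walks and cycles below are in the subgraph $(V,\sim)$.

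We first bound the number of four-cycles, by the reduction used in \cite{CFSZ}. Every four-cycle $uvwx$ has a side whose triple has its third vertex off the cycle. Indeed, if this fails for the side $uv$, we may assume that $e(u,v)=\{u,v,w\}$, and then $e(w,x)$ contains neither $u$ nor $v$, by linearity. Inserting that third vertex gives a five-cycle, and each five-cycle arises from at most five four-cycles. So there are at most $5Dn^2$ four-cycles.

The trace of $P^k$ is the total weight of the closed walks $(v_1,\ldots,v_k)$, where a walk has weight $\prod_i(2\deg v_i)^{-1}\leq(2d)^{-k}$. For every $v$ we have $P^2(v,v)\leq1/(2d)$. Thus the closed walks of length four with a repeated vertex have total weight at most $2\sum_vP^2(v,v)^2\leq n/(2d^2)$. Each four-cycle accounts for eight walks, so by \eqref{e:law}
\[
\E\,K(a,y)=\int K^2=\tr P^4\leq\frac n{2d^2}+\frac{40Dn^2}{16d^4}\leq210D^5=:L\,.
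\]
By Markov's inequality, \eqref{e:tail} holds for all $0<\gamma\leq1$. For small $\kappa$ and large $n$ we have $L\geq C$, and the quantity $W$ of Proposition~\ref{p:main} is at most $\log n$. Since $K\geq g\geq0$, the proposition gives
\begin{equation}\label{e:tr5}
\tr P^5=\Lambda(K)\geq\Lambda(g)\geq\frac1{\log n}\,.
\end{equation}

If a closed walk of length five repeats a vertex, the two occurrences are at cyclic distance two. We apply the Cauchy-Schwarz inequality to the eigenvalues of $P$, noting that $\tr P^2\leq n/(2d)$. The total weight of such walks is then at most
\[
5\sum_vP^2(v,v)P^3(v,v)\leq\frac5{2d}\tr P^3\leq\frac5{2d}\left(\tr P^2\cdot\tr P^4\right)^{1/2}\ll D^4n^{-1/4}\,.
\]
For large $n$ this is less than half of the right-hand side of \eqref{e:tr5}. Each five-cycle accounts for ten walks, so the number of five-cycles is at least
\[
\frac{(2d)^5}{20\log n}\gg\frac{n^{5/2}}{D^5\log n}\,.
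\]
This exceeds $Dn^2$ for large $n$, a contradiction.
\end{proof}

\end{document}
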